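\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\T}{{\cal T}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Instability of optical transparency modes\\ in anisotropic and optically dense media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
The stability of two-component electromagnetic pulses in a uniaxial medium with
resonant particles is studied. The unidirectional approximation is not used,
the refractive indices may differ, and the dipole-dipole interaction is
retained. All steady pulses are listed, and a sufficient condition for their
linear and nonlinear instability is proved in elementary functions. It covers
rationally as well as exponentially decreasing pulses. It follows that the
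rational pulses and the self-induced supertransparency mode are unstable in
media with expressed negative birefringence. In an optically dense isotropic
medium, every rational pulse is unstable, and so is every fully inverting pulse
whose detuning and duration satisfy $|\Delta|\tau_p\ge7/4$.
\end{abstract}

\section{INTRODUCTION}

Resonant particles in quantum wells, wires and other anisotropic structures
carry a permanent dipole moment. Because of it, a laser pulse with ordinary
polarization generates a video-pulse of the extraordinary field, which in turn
shifts the transition frequency. The two components can then travel together in
several modes$^{1,2}$. Two of these modes invert the medium fully. In
self-induced transparency (SIT), the product of the detuning and the duration
parameter is small. In self-induced supertransparency (SIST), it is large, and
the pulse is sharply peaked and strongly chirped. In the other modes the
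population is trapped.

Sazonov and Ustinov$^3$ showed that these modes persist when the extraordinary
wave is not unidirectional and the two linear velocities differ. They found
that negative birefringence reinforces the modes of strong excitation, and that
positive birefringence opens a second branch of them above the resonance. They
also obtained rationally decreasing pulses, and carried all the solutions over
to optically dense media with dipole-dipole interaction$^{4-6}$. These are
statements about exact solutions. Whether the modes survive small perturbations
was not examined, and we know of no later answer for this system. The stability
analysis in$^7$ concerns a different dense medium, with amplifying and
absorbing components.

For other Hamiltonian systems, instability is often detected by the derivatives
of the conserved quantities along the family of solitons$^{8-11}$. Such
conditions are also known for gap solitons and nonlinear Dirac
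equations$^{12-14}$, whose energy is unbounded in both directions, as it is
here. Rational solitons are harder, since the zero eigenvalue lies at the edge
of the continuous spectrum. For equations of the nonlinear Schr\"odinger type,
their instability was proved by Lyapunov functionals$^{15,16}$. In particular,
Fukaya and Hayashi$^{16}$ used a limit of the criterion for exponential
solitons. The rational soliton of the integrable derivative equation was
recently shown to be stable$^{17}$. These proofs rely on a variational or
integrable structure that is not available here.

In this paper, we prove an instability criterion for the full system
of$^3$ and apply it to the transparency modes. Section 2 lists the steady
pulses and states the criterion. In Section 3, we reduce the linearized problem
to one second-order equation and treat exponential pulses by a parity argument
of the kind used in$^{10,11}$. In Section 4, we show that the growth rate does
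not vanish in the rational limit. Section 5 passes to nonlinear instability.
Sections 6 and 7 deal with anisotropic and optically dense media.

\section{BASIC EQUATIONS AND STEADY PULSES}

The material and wave equations of$^3$, with the dipole-dipole term included,
are
$$
W_t=\frac i2(\bar\Omega_oR-\Omega_o\bar R),\qquad
R_t=i\bigl(\Delta+\Omega_e+B(W-W_\infty)\bigr)R+i\Omega_oW,
$$
$$
\Omega_{o,x}+\frac{n_o}c\,\Omega_{o,t}=-i\beta_oR,\qquad
\Omega_{e,xx}-\frac{n_e^2}{c^2}\,\Omega_{e,tt}=-2\beta_e\frac{n_e}c\,W_{tt}.
$$
Here $W$ is the inversion, with initial value $W_\infty<0$, and $R$ is the
coherence. The ordinary envelope $\Omega_o$ and the extraordinary field
$\Omega_e$ are in frequency units. Further, $\Delta$ is the detuning, $n_o$ and
$n_e$ are the refractive indices, $\beta_o>0$ and $\beta_e\ge0$ are the coupling
constants, and $B$ measures the dipole-dipole interaction. Put
$$
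\omega_c^2=\frac{c\beta_o|W_\infty|}{n_o},\quad \nu=\frac{n_e}{n_o},\quad
\mu=\frac{2cn_e\beta_e|W_\infty|}{n_o^2\omega_c},\quad
b=\frac{B|W_\infty|}{\omega_c}.
$$
We remove the factor $\exp[i\Delta(t-n_ox/c)]$ from $\Omega_o$ and $R$. We then
measure $t$ in units of $1/\omega_c$, $x$ in units of $c/(n_o\omega_c)$ and $R$
in units of $|W_\infty|$. With $\Omega_o=\omega_c\Omega$,
$\Omega_e=\omega_c\mu U$ and $W=|W_\infty|(w-1)$, the system becomes
\begin{gather}
w_t=-\im(\bar\Omega R),\qquad \Omega_t+\Omega_x=-iR,\label{a}\\
\nu^2U_t+J_x=w_t,\qquad J_t+U_x=0,\label{b}\\
R_t=iVR+i(w-1)\Omega,\qquad V=bw+\mu U.\label{c}
\end{gather}
The field $J$ is the magnetic component of the extraordinary wave. If $\mu=0$,
equations (\ref{b}) are dropped. Physical states obey the conserved constraint
\begin{equation}
|R|^2+(1-w)^2=1.\label{bloch}
\end{equation}

Let $\partial_+=\partial_t+\partial_x$. Equations (\ref{a}) give
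$R=i\partial_+\Omega$ and $w_t=-\frac12\partial_+|\Omega|^2$, and (\ref{c})
takes the form
$$
{\cal F}\equiv\partial_t\partial_+\Omega-iV\partial_+\Omega+(1-w)\Omega=0.
$$
Any fields that satisfy (\ref{a}) and (\ref{b}), but not necessarily (\ref{c}),
obey
\begin{equation}
\begin{aligned}
\im(\bar\Omega{\cal F})&=\partial_t{\cal E}
+\partial_x\bigl[\tfrac12\im(\bar\Omega\Omega_t)+\mu UJ\bigr],\\
\re(\overline{\partial_+\Omega}\,{\cal F})&=\partial_t{\cal Q}
+\tfrac12\partial_x|\Omega|^2,
\end{aligned}\label{cons}
\end{equation}
where
$$
{\cal E}=-\re(\bar\Omega R)-\tfrac12\im(\bar\Omega\Omega_x)+\tfrac b2w^2
+\tfrac\mu2(\nu^2U^2+J^2),\qquad
{\cal Q}=\tfrac12(|\Omega|^2+|R|^2+w^2).
$$
The integrals of these densities over $x$ are denoted by $E$ and $Q$.

By a steady pulse we mean a solution in the Sobolev space $H^1$, with
$\Omega\not\equiv0$, that moves with a velocity $v$ while the phase of $\Omega$
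and $R$ rotates uniformly. For such a pulse, (\ref{a}) gives
$(1-v)|\Omega|^2=2vw$. If $v=1$, then $w=R=0$, and (\ref{c}) forces $\Omega=0$.
Since $w\ge0$, it follows that $0<v<1$. Write $1/v=q=1+s$, $s>0$. Equations
(\ref{b}) give $J=qU$ and $(\nu^2-q^2)U=w$. Hence $q\ne\nu$ if $\mu\neq0$, and
$$
V=\gamma(s)w,\qquad \gamma(s)=b+\frac\mu{\nu^2-(1+s)^2}.
$$
The frequency of the rotation defines a real number $p$ such that
\begin{equation}
\Omega=\sqrt{2/s}\,e^{i\chi}u(y),\qquad y=\frac{t-qx}{\sqrt s},\qquad
\chi=-\frac{p\,(t-x+sx)}{\sqrt s}.\label{ans}
\end{equation}
Then $w=|u|^2$, and ${\cal F}=0$ reads
\begin{equation}
-u''+(1-p^2)u+iGwu'+hwu=0,\qquad G=\sqrt s\,\gamma(s),\quad h=-1-pG.\label{ode}
\end{equation}
Its first integrals are $\im(\bar uu')=Gw^2/4$ and $|u'|^2=(1-p^2)w+hw^2/2$.
Thus $u$ has no zeros, and
\begin{equation}
w'^2=w^2\bigl[4(1-p^2)+2hw-G^2w^2/4\bigr].\label{w}
\end{equation}
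Decay requires $|p|\le1$, and also $h>0$ if $|p|=1$. Put $\kappa=\sqrt{1-p^2}$
and $N=1+2pG+G^2$. Up to shifts of position and phase,
$u=\sqrt w\exp(\frac{iG}4\int_0^yw)$, where either
\begin{equation}
w=\frac{4\kappa^2}{\sqrt N\cosh2\kappa y-h},\qquad\kappa>0,\label{exp}
\end{equation}
or
\begin{equation}
w=\frac{8h}{G^2+4h^2y^2},\qquad p=-\sgn G,\quad h=|G|-1>0.\label{rat}
\end{equation}
These are the exponential and rational pulses of$^3$, so no other steady pulses
exist. The parameters used there are
$$
\Delta=\frac{\omega_cp}{\sqrt s},\qquad \frac1{\tau_p}=\frac{\omega_c\kappa}{\sqrt s},
\qquad\alpha=\Delta\tau_p=\frac p\kappa,\qquad g=-\frac1{\kappa G}.
$$
Full inversion, $w(0)=2$, occurs on the curve $G=-2p$. The SIST mode is the part
$|\alpha|\gg1$ of this curve. It ends at a rational pulse with $|G|=2$.

Let $X=\int w\,dy$ and $Y=\frac12\int w^2dy$. Using (\ref{w}) and its
consequence $(w'/w)'=hw-G^2w^2/4$, we find
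$$
X=\frac4G\arg(1+pG+i\kappa G),\qquad Y=\frac{8\kappa+2hX}{G^2}.
$$
The argument lies in $(-\pi,\pi)$, and values at $G=0$ are taken by continuity.
The partial derivatives are
$$
X_p=-\frac{4(p+G)}{N\kappa},\quad X_G=\frac{4\kappa/N-X}G,\quad Y_p=2X_G,\quad
Y_G=\frac{2(hX_G-pX-GY)}{G^2}.
$$
Substitution of (\ref{ans}) into the conserved integrals gives
$$
Q=X/\sqrt s,\qquad E=-pX/s+\dot GY,
$$
where a dot means $d/ds$. Introduce
$$
\Xi=X-2s\dot GX_G,\qquad\Sigma=pX+2s^2(\ddot GY+\dot G^2Y_G).
$$
Then $Q_s=-\Xi/(2s^{3/2})$, $E_s=(\Sigma+p\Xi)/(2s^2)$ and
$E_p=-(\Xi+pX_p)/s$. Therefore
\begin{equation}
K\equiv2s^{5/2}(Q_pE_s-Q_sE_p)=X_p\Sigma-\Xi^2.\label{K}
\end{equation}

Now approach a rational pulse at fixed $s$, and let $f=1/|G|<1$. In this limit
$X\to4\pi f$, $\kappa X_p\to4p/h$ and $Y\to-4\pi p\,\partial_G(1-f)^2$, while
$\Xi$ stays bounded. Hence
\begin{equation}
p\Sigma\to4\pi K_0,\qquad \kappa K\to\frac{16\pi}hK_0,\qquad
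K_0=f-2s^2\frac{d^2}{ds^2}(1-f)^2.\label{K0}
\end{equation}

We call a pulse orbitally unstable if there are solutions obeying (\ref{bloch})
that start arbitrarily close to it in $H^1$ and later reach a fixed distance
from all its translates and phase shifts. The next three sections prove the
following statement.

\medskip\noindent{\bf Criterion.} {\it Let $\nu>0$, $\mu\ge0$ and $b$ be
arbitrary. An exponential pulse with $K>0$, or a rational pulse with $K_0>0$,
has a localized perturbation with a real positive growth rate and is orbitally
unstable.}

\section{THE CASE OF EXPONENTIAL PULSES}

Below, $\la\xi,\eta\ra=\re\int\xi\bar\eta\,dy$, the norm $\|\cdot\|$ is that of
$L^2$, $\partial=d/dy$ and $\la y\ra=\sqrt{1+y^2}$. Operators are linear over
the reals. Let $\tau=\sqrt s\,t$, and consider the perturbation
$$
\delta\Omega=\sqrt{2/s}\,e^{i\chi+\lambda\tau}\eta(y),\qquad\lambda>0.
$$
On $e^{\lambda\tau}$ times a function of $y$, we have
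$\partial_t=s^{-1/2}(\partial+s\lambda)$ and
$\partial_+=-s^{1/2}(\partial-\lambda)$. The linearized equations (\ref{a}) and
(\ref{b}) determine the other perturbations uniquely in $L^2$. In particular,
omitting $e^{\lambda\tau}$,
$$
\delta w=\frac{\hat s}s\,\rho,\qquad\delta V=\gamma(\hat s)\,\delta w,\qquad
\hat s=s\,\frac{\partial-\lambda}{\partial+s\lambda},\qquad\rho=2\re(\bar u\eta).
$$
At wave number $k$, the symbol of $1+\hat s$ is $q/(1-isz)$ with $z=\lambda/k$.
It stays away from $\pm\nu$, so $\gamma(\hat s)$ is bounded. We obtain
$\delta{\cal F}=\sqrt{2/s}\,e^{i\chi+\lambda\tau}\T_\lambda\eta$, where
\begin{gather*}
\T_\lambda=L+\lambda M+s\lambda^2+{\cal N}_\lambda,\\
L\eta=-\eta''+\kappa^2\eta+iGw\eta'+hw\eta+(iGu'+hu)\rho,\\
M\eta=(1-s)\eta'-i(qp+Gw)\eta,\qquad
{\cal N}_\lambda\eta=iu'\,m_1\rho+u\,m_2\rho,\\
m_1=s^{-1/2}\hat s\gamma(\hat s)-G,\qquad m_2=1-\hat s/s-pm_1.
\end{gather*}
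A nonzero solution $\eta\in H^1$ of $\T_\lambda\eta=0$ is smooth and gives a
growing perturbation of the whole system.

The operator $M$ is skew-symmetric. The symbols $m_j(z)$ are rational, with
$m_j(-z)=\overline{m_j(z)}$ and $|m_j|\le C\min(1,|z|)$. By Plancherel's theorem,
\begin{equation}
\|m_j\rho\|\le C\|\rho\|,\qquad\|m_j\rho\|\le C\sqrt\lambda\,\|\rho\|_{L^1}.\label{m}
\end{equation}
Since $u\in L^2$, the map $\T_\lambda:H^1\to H^{-1}$ is norm-continuous in
$\lambda\ge0$, with $\T_0=L$.

We first describe $L$, allowing $\kappa=0$ as well. It annihilates $e_1=iu$ and
$e_2=u'$. Write $u=re^{i\varphi}$. Equation (\ref{ode}) is the Euler equation of
$$
\frac12\int\Bigl[r'^2+r^2\Bigl(\varphi'-\frac{Gr^2}4\Bigr)^2+\kappa^2r^2
+\frac h2r^4-\frac{G^2}{16}r^6\Bigr]dy.
$$
Hence $L$ is symmetric, and for $\eta=e^{i\varphi}(\xi+ir\theta)$
$$
\la L\eta,\eta\ra=\int\Bigl[w\Bigl(\theta'-\frac{Gr\xi}2\Bigr)^2+\xi L_1\xi\Bigr]dy,
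\qquad L_1=-\partial^2+\kappa^2+3hw-\frac{15}{16}G^2w^2.
$$
We have $L_1r'=0$, and $r'$ has one zero. For $\kappa>0$, Sturm's theorem shows
that $L_1$ has exactly one negative eigenvalue. The same holds for $L$, because
the first term is nonnegative and vanishes for a suitable bounded $\theta$.

Let $\Hh\supset H^1$ be the space with the norm
$\|\eta\|_\Hh^2=\|\eta'\|^2+\|\eta/\la y\ra\|^2$, and let $L\eta=0$,
$\eta\in\Hh$. Then $w(\theta'-Gr\xi/2)$ is constant. It is bounded by the
integrable function $C(|u||\eta'|+|u'||\eta|+|u|^3|\eta|)$, so it is zero, and
$L_1\xi=0$. The Wronskian $r'\xi'-r''\xi$ is also constant and integrable, so
$\xi$ is a multiple of $r'$. After a multiple of $e_2$ is subtracted, $\theta$
is constant. Thus, for all pulses,
\begin{equation}
\ker L={\rm span}\{e_1,e_2\}\quad\mbox{in }\Hh.\label{ker}
\end{equation}

Let $\T^0_\lambda$ be $\T_\lambda$ with $u$ set to zero. Since
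$\la\T^0_\lambda\eta,\eta\ra=\|\eta'\|^2+(\kappa^2+s\lambda^2)\|\eta\|^2$, it is
invertible unless $\kappa=\lambda=0$. The difference $\T_\lambda-\T_\lambda^0$
is compact from $H^1$ to $H^{-1}$. When $\T_\lambda$ is invertible, we can
therefore define $\iota(\lambda)=\pm1$ as the Leray--Schauder index of
$(\T^0_\lambda)^{-1}\T_\lambda$. This index is the parity of the number of
negative eigenvalues, counted with algebraic multiplicity. It is multiplicative,
and it is constant along continuous families of invertible operators of the form
identity plus compact$^{18}$. For $0\le\sigma\le1$,
\begin{equation}
\la(\T^0_\lambda+\sigma(\T_\lambda-\T^0_\lambda))\eta,\eta\ra\ge
\|\eta'\|^2+s\lambda^2\|\eta\|^2-C\|\eta\|(\|\eta\|+\|\eta'\|).\label{large}
\end{equation}
Hence $\iota(\lambda)=1$ for large $\lambda$.

Now let $\kappa>0$, and let $\lambda$ be small. Denote by $\Pi$ the orthogonal
projector on $\ker L$. The operator $L+\Pi$ is invertible and has one negative
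eigenvalue, so the index of $(\T_\lambda^0)^{-1}(\T_\lambda+\Pi)$ is $-1$. Let
$S_\lambda$ be the Schur complement of $\T_\lambda$ on $\ker L$. That is,
$S_\lambda\Pi\eta=\Pi\T_\lambda\eta$ whenever $(1-\Pi)\T_\lambda\eta=0$. In the
factorization
$$
\T_\lambda=(\T_\lambda+\Pi)\bigl[1-(\T_\lambda+\Pi)^{-1}\Pi\bigr],
$$
the second factor has determinant $\det S_\lambda/\det(1+S_\lambda)$. Since
$S_\lambda\to0$, we get $\iota(\lambda)=-\sgn\det S_\lambda$.

To find $S_\lambda$, we linearize (\ref{cons}) about the pulse and integrate
over $x$. For every $\eta$, this gives
\begin{equation}
\la\T_\lambda\eta,e_1\ra=\frac{qs}2\lambda\,\delta E,\qquad
\la\T_\lambda\eta,e_2\ra=-\frac{q\sqrt s}2\lambda\,(\delta Q+p\sqrt s\,\delta E).
\label{id}
\end{equation}
The variations are taken at $t=0$ and are bounded by $C\|\eta\|_{H^1}$.

Next we differentiate (\ref{ans}) in $p$ ($j=1$) and in $s$ ($j=2$) at fixed $t$
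and $x$. The results are $\sqrt{2/s}\,e^{i\chi}(a_j\tau e_j+Z_j(y))$, where
$a_1=-2/q$, $a_2=-1/(qs)$ and
\begin{equation}
Z_2=\frac{ipy-1}{2s}\,u+\Bigl(\frac1q-\frac1{2s}\Bigr)yu'+\dot Gu_G.\label{Z}
\end{equation}
Let $a_j\tau{\bf e}_j+{\bf Z}_j$ be the corresponding solutions of the full
linearized system. The vector $e^{\lambda\tau}(a_j{\bf e}_j+\lambda{\bf Z}_j)$
solves that system up to $\lambda^2e^{\lambda\tau}$ times a fixed smooth,
decaying function.

Compare this vector with the fields that (\ref{a}) and (\ref{b}) attach to
$\eta_j=a_je_j+\lambda Z_j$. The difference in $R$ is $O(\lambda^2)$. The
differences in $w$ and in $\nu U\pm J$ solve equations of the form
$(\partial+\sigma\lambda)\phi=\lambda^2\phi_0$, with real $\sigma\ne0$ and fixed
$\phi_0\in L^2$. By dominated convergence in the Fourier integral,
$\|\phi\|=o(\lambda)$. Hence
\begin{equation}
\|\T_\lambda\eta_j\|=o(\lambda).\label{res}
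\end{equation}
Moreover, $E$ and $Q$ do not change along the symmetry directions ${\bf e}_j$.
So (\ref{id}) gives
\begin{equation}
\frac{\la\T_\lambda\eta_j,e_i\ra}{\lambda^2}\to\frac{q\sqrt s}2
\begin{pmatrix}\sqrt sE_p&\sqrt sE_s\\-Q_p-p\sqrt sE_p&-Q_s-p\sqrt sE_s\end{pmatrix}_{ij}.
\label{mat}
\end{equation}
By (\ref{res}), a correction to $\eta_j$ of size $o(\lambda)$ in $H^1$ achieves
$(1-\Pi)\T_\lambda\eta_j=0$. By (\ref{id}), it does not change the limit
(\ref{mat}). The determinant of that limit is $q^2K/(8s)$, and $a_1a_2>0$.
Therefore, if $K\ne0$,
$$
\iota(\lambda)=-\sgn K\quad\mbox{for small }\lambda>0.
$$
For $K>0$, the index differs at small and large $\lambda$. Hence $\T_\lambda$
has a kernel for some $\lambda>0$.

\section{THE CASE OF RATIONAL PULSES}

Fix $s$ with $|G|>1$ and $K_0>0$, and let $p\to-\sgn G$. By (\ref{K0}) and
Section 3, the exponential pulses with small $\kappa$ have eigenvalues
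$\lambda>0$. These are bounded above by (\ref{large}). Suppose that a sequence
of them tends to $\lambda_0>0$. The operators $\T_\lambda$ then converge in norm
to the operator $\T_{\lambda_0}$ of the rational pulse, which therefore is not
invertible. It is Fredholm of index zero, so it has a kernel. It remains to
exclude a sequence of eigenvalues with $\kappa\to0$ and $\lambda\to0$.

We need estimates that are uniform in small $\kappa\ge0$. Here $h$ is positive
and bounded away from zero, and (\ref{exp}) can be written as
$$
\frac1w=\frac{\sqrt N}2\,\frac{\sinh^2\kappa y}{\kappa^2}+\frac{G^2}{4(\sqrt N+h)}.
$$
Together with $|u'|^2=\kappa^2w+hw^2/2$ and (\ref{ode}), this yields
$$
|\partial^nu|\le C\la y\ra^{-1-n}\quad(n=0,1,2),\qquad
|u_G|+|u_G'|\le C\la y\ra^{-1}.
$$
All these functions are continuous in $\kappa$ at each $y$. In particular,
$\|\rho\|\le C\|\eta\|_\Hh$, and $Z=Z_2/a_2$ is bounded in $\Hh$ by (\ref{Z}).

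Direct calculation gives
\begin{gather}
\lambda^{-1}\T_\lambda e_1=Me_1+s\lambda e_1,\qquad
Me_1=qp\,u+(1-s)iu'+Gwu,\label{e1}\\
\la\T_\lambda\eta,e_j\ra=-\lambda\la\eta,Me_j\ra+s\lambda^2\la\eta,e_j\ra
+\tfrac12\la m_j\rho,w'\ra.\label{ej}
\end{gather}
We have $\la Me_i,e_j\ra=0$ and $|\re m_j(z)|\le Cz^2$, so
$\la\T_\lambda e_i,e_j\ra=O(\lambda^2)$. Also, $\lambda^{-1}m_jw'$ and
$\lambda^{-1}m_j^*w'$ converge in $L^2$ to multiples of $w$, and
$Me_2=O(\la y\ra^{-2})$. Hence, as $\lambda\to0$, the limits
$$
\Lambda=\lim\lambda^{-1}\T_\lambda e_2,\qquad
\Lambda^*=\lim\lambda^{-1}\T_\lambda^*e_2,\qquad
\Lambda_0=\lim\lambda^{-2}\la\T_\lambda e_2,e_2\ra
$$
exist, the first two in $L^2(\la y\ra^2dy)\subset\Hh'$, where $\Hh'$ is the dual
space. Since $w$ depends continuously on $\kappa$ in $L^2$, the limits are
uniform and continuous in $\kappa$. Note that $\la e_j,\Lambda^*\ra=0$.

For $\kappa>0$, relation (\ref{res}) and the last entry of (\ref{mat}) give
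$$
LZ=-\Lambda,\qquad\Lambda_0+\la Z,\Lambda^*\ra=\frac{q^2}4(p\Sigma-\kappa^2\Xi).
$$
Taking a weak limit in $\Hh$ and using (\ref{K0}), we obtain at $\kappa=0$ an
element $Z\in\Hh$ with
\begin{equation}
LZ=-\Lambda,\qquad\Lambda_0+\la Z,\Lambda^*\ra=\pi q^2K_0\ne0.\label{nd}
\end{equation}

Now suppose that $\T_\lambda\eta=0$, $\eta\ne0$, along a sequence with
$\kappa,\lambda\to0$. Write
$$
\eta=\zeta+\lambda^{-1}(c_1e_1+c_2e_2),\qquad
\la\zeta,\la y\ra^{-2}e_j\ra=0,\qquad\|\zeta\|_\Hh+|c_1|+|c_2|=1.
$$
Then
\begin{equation}
\T_\lambda\zeta=-c_1\lambda^{-1}\T_\lambda e_1-c_2\lambda^{-1}\T_\lambda e_2.\label{z}
\end{equation}
Along a subsequence, $c_j\to c_j^0$, and $\zeta\to\zeta_0$ weakly in $\Hh$ and
locally uniformly. We show in turn that $c_1$, $c_2$ and $\|\zeta\|_\Hh$ tend to
zero, which is a contradiction.

Testing (\ref{z}) on compactly supported functions gives
$L\zeta_0=-c_1^0Me_1-c_2^0\Lambda$ at $\kappa=0$. The terms $L\zeta_0$,
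$\Lambda$ and $Me_1-qpu$ belong to $\Hh'$, but $u$ does not. Indeed, cut $u$ off
smoothly to $\ell<y<2\ell$. The result has $\Hh$-norm $O(\ell^{-3/2})$, while
its product with $u$ is of order $\ell^{-1}$. Hence $c_1^0=0$.

By (\ref{ker}) and (\ref{nd}), $\zeta_0-c_2^0Z$ is then a combination of $e_1$
and $e_2$. The limit of $\lambda^{-1}\la\T_\lambda\eta,e_2\ra=0$ is
$\la\zeta_0,\Lambda^*\ra+c_2^0\Lambda_0=0$, that is, $c_2^0K_0=0$. So $c_2^0=0$,
and the orthogonality conditions give $\zeta_0=0$.

Next we pair (\ref{z}) with $i\zeta$. The terms with $-\partial^2$, $\kappa^2$
and $s\lambda^2$ drop out, while $\lambda M$ contributes
$-\lambda qp\|\zeta\|^2+O(\lambda\|\zeta\|+\lambda)$. The remaining terms are
$O(1+|c_1|\|\zeta\|)$. Thus
$\lambda\|\zeta\|^2\le C(1+(\lambda+|c_1|)\|\zeta\|)$, and
\begin{equation}
\lambda\|\zeta\|\le C(\sqrt\lambda+|c_1|)\to0.\label{L2}
\end{equation}
From now on, $\rho=2\re(\bar u\zeta)$. Split it at $|y|=\varepsilon/\lambda$.
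Applying the second estimate in (\ref{m}) to the inner part and the first to the
outer part, we get
$$
\|m_j\rho\|\le C\sqrt\varepsilon+C\varepsilon^{-1}\lambda\|\zeta\|.
$$
Since $\varepsilon$ is arbitrary, $\|m_j\rho\|\to0$, and so
$\la{\cal N}_\lambda\zeta,\zeta\ra\to0$.

Finally, we pair (\ref{z}) with $\zeta$. The equality
$\la\T_\lambda\eta,e_1\ra=0$, with (\ref{ej}) and (\ref{L2}), shows that
$\la\zeta,Me_1\ra$ is bounded. By (\ref{e1}), the right-hand side is then
$O(|c_1|+|c_2|)\to0$. On the left, $\la M\zeta,\zeta\ra=0$, and $h>0$ gives
$$
\la L\zeta,\zeta\ra\ge\|\zeta'\|^2-C\int\Bigl(\frac{|\zeta||\zeta'|}{\la y\ra^2}
+\frac{|\zeta|^2}{\la y\ra^3}\Bigr)dy.
$$
The integral tends to zero, because $\zeta$ is bounded in $\Hh$ and tends to
zero locally uniformly. Hence $\|\zeta'\|\to0$. As $\zeta(0)\to0$, Hardy's
inequality gives $\|\zeta\|_\Hh\to0$. This is the required contradiction, so the
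rational pulse has a positive eigenvalue.

\section{NONLINEAR STAGE OF THE INSTABILITY}

We adapt the standard argument for maps$^{19}$ to the constraint (\ref{bloch}).
After $w_t$ in (\ref{b}) is replaced by means of (\ref{a}), the system is
semilinear and hyperbolic, with a polynomial nonlinearity. In the variables
$\tau$, $y$, with $e^{i\chi}$ removed, the pulse is an equilibrium $\Psi_0$. All
norms in this section are in $H^1$, which is an algebra. The shift by unit time
is therefore a smooth map,
$$
\Phi(\Psi_0+\Upsilon)=\Psi_0+{\cal L}\Upsilon+O(\|\Upsilon\|^2).
$$
By Sections 3 and 4, the spectral radius $r_0$ of ${\cal L}$ exceeds one. A
spectral point $z$ with $|z|=r_0$ lies on the boundary of the spectrum, so it
has complex approximate eigenvectors $\Upsilon$ of unit norm.

The operator ${\cal L}$ merely translates the variation of the left-hand side of
(\ref{bloch}). Since $|z|>1$, this variation tends to zero on the approximate
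eigenvectors, and we may take it to be exactly zero. Also, ${\cal L}$ fixes the
plane ${\cal K}$ spanned by ${\bf e}_1$ and ${\bf e}_2$. Since $z\ne1$, the
vectors $\Upsilon$ stay at a distance at least $d_0>0$ from the complexification
of ${\cal K}$.

Given $n$, choose $\Upsilon$ with $\|{\cal L}^k\Upsilon-z^k\Upsilon\|\le d_0/2$
for $k\le n$. Its real or imaginary part $\Upsilon_1$ satisfies
$$
\|{\cal L}^k\Upsilon_1\|\le Cr_0^k\quad(k\le n),\qquad
{\rm dist}({\cal L}^n\Upsilon_1,{\cal K})\ge d_0r_0^n/4.
$$
Put $\varepsilon=\sigma r_0^{-n}$, with a small fixed $\sigma$. Let $\Psi$ be
$\Psi_0+\varepsilon\Upsilon_1$ with its Bloch vector normalized to satisfy
(\ref{bloch}). The normalization changes it by $O(\varepsilon^2)$. Since
$\|{\cal L}^k\|\le Cr_0^{3k/2}$, the discrete Duhamel formula and induction give
$$
\|\Phi^k(\Psi)-\Psi_0-\varepsilon{\cal L}^k\Upsilon_1\|\le C(\varepsilon r_0^k)^2,
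\qquad k\le n.
$$
The translates and phase shifts of $\Psi_0$ form a smooth surface tangent to
${\cal K}$. The distance of $\Phi^n(\Psi)$ from it is therefore at least
$d_0\sigma/4-C\sigma^2>0$. This bound does not depend on $n$, while
$\Psi\to\Psi_0$ as $n\to\infty$. The criterion is proved.

\section{BIREFRINGENT AND ``DENSE'' MEDIA}

We begin with two reference cases. For an isotropic medium without dipole-dipole
interaction, $G=0$, $X=4\kappa$ and $K=-16$. The integrable model of$^2$, with
unidirectional propagation and $n_e=n_o$, corresponds to $G\propto s^{-1/2}$.
Substituting this into (\ref{K}) gives $\Xi=4\kappa/N$ and
$\Sigma=4\kappa(p+G)/N$, so that $K=-16/N$ and $K_0=0$. The criterion is met in
neither case. The instability found below thus comes from the effects that were
added in$^3$.

Let $b=0$, $\mu>0$ and $\Gamma=1-n_e^2/n_o^2$. Then
$$
G=-\frac{\mu\sqrt s}P,\qquad P=s^2+2s+\Gamma.
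$$
Rational pulses exist when $0<|P|<\mu\sqrt s$. Their detuning is
$\Delta=\omega_c\sgn(P)/\sqrt s$. With $f=|P|/(\mu\sqrt s)$, formula (\ref{K0})
becomes
\begin{equation}
\frac{\mu^2s}4K_0=\mu\sqrt s\,\sgn(P)(s^2+\Gamma)-3s^4-4s^3-\Gamma^2.\label{bir}
\end{equation}
The product $\kappa K$ is continuous up to $\kappa=0$. So a rational pulse with
$K_0>0$ has a neighborhood in the half-plane $(\Delta,\tau_p^{-1})$ in which all
pulses are unstable. At the end of a SIST branch, $\mu\sqrt s=2|P|$, and $K_0>0$
if and only if
\begin{equation}
\Gamma^2+4\Gamma s(1+s)>s^4.\label{sist}
\end{equation}
Under this condition, the pulses of that branch are unstable for all
sufficiently large $|\alpha|$.

Consider first negative birefringence, $\Gamma>0$. Since $\mu\sqrt s>P>0$, the
right-hand side of (\ref{bir}) exceeds
$$
P(s^2+\Gamma)-3s^4-4s^3-\Gamma^2=2s(1+s)(\Gamma-s^2).
$$
Thus every rational pulse with $s^2\le\Gamma$ is unstable, and so is the SIST
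mode adjoining such a pulse. This includes the regime of expressed
birefringence of$^3$, where $s\ll1$ and $\Gamma$ is at least of order $s$.

The existence condition also implies $s<\mu^2/4$. Hence {\it all rational pulses
of the medium are unstable if $\Gamma\ge\mu^4/16$.} For $\mu\ll1$, these pulses
exist up to $\Gamma\approx\mu^2/8$, so the statement covers nearly the whole
range.

For positive birefringence, $\Gamma<0$, condition (\ref{sist}) requires
$|\Gamma|>4s(1+s)$, and hence $P<0$. It can therefore hold only on the branch
with negative detuning, where the pulse outruns the extraordinary wave. For
$s\ll1$, the end of this branch satisfies $|\Gamma|=2s+\mu\sqrt s/2$ to leading
order, and (\ref{sist}) reduces to $|\Gamma|<\mu^2/4$. In the notation of$^3$,
this is $A_2\omega_0<2A_1^2$. In such media, the SIST mode above the resonance
is unstable.

In a ``dense'' medium with equal indices, $\Gamma=0$, rational pulses exist for
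$s^{3/2}+2s^{1/2}<\mu$. By (\ref{bir}), those with $3s^{3/2}+4s^{1/2}<\mu$ are
unstable. The fully inverting one is not among them.

\section{OPTICALLY DENSE ISOTROPIC MEDIA}

Let $\mu=0$ and $b\ne0$, so that $G=b\sqrt s$. Rational pulses exist when
$BW_\infty/\Delta>1$, and $f=\Delta/(BW_\infty)$ is proportional to $s^{-1/2}$.
Formula (\ref{K0}) gives
$$
K_0=4f(1-f)>0.
$$
Thus {\it every rational pulse of an optically dense isotropic medium is
unstable.}

For exponential pulses, we have $\Xi=2X-4\kappa/N$ and
$\Sigma=4(h\kappa/N-hX-3\kappa)/G$. Using the identity
$(p+G)h=-pN-G\kappa^2$, we obtain
$$
K=\frac{16(4p+3G)}{GN}-\frac{16pX}{G\kappa}-4X^2.
$$
Full inversion corresponds to $\Delta=BW_\infty/2$. On this line, put
$\vartheta=\arctan|\alpha|$. Then $N=1$, $\kappa=\cos\vartheta$ and
$X=4\vartheta/\sin\vartheta$, so that
$$
K=X^2\left[\frac{\sin^2\vartheta}{\vartheta^2}+\frac{2\tan\vartheta}\vartheta-4\right].
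$$
The bracket increases strictly from $-1$ to $+\infty$ on $(0,\pi/2)$, because
$(\sin\vartheta/\vartheta)'\ge-\vartheta/3$ and
$(\tan\vartheta/\vartheta)'\ge2\vartheta/3$. It is about $-0.008$ at
$|\alpha|=\sqrt3$ and about $0.010$ at $|\alpha|=7/4$. Its only zero therefore
corresponds to a value $\alpha_*$ with $\sqrt3<\alpha_*<7/4$. The fully
inverting pulse is unstable whenever
$$
\tau_p>\frac{2\alpha_*}{|BW_\infty|}\approx\frac{3.5}{|BW_\infty|}.
$$
The constant does not depend on the medium, and the unstable range contains the
entire SIST mode.

\section{CONCLUSION}

The pulses found in$^3$ exhaust the steady pulses of system
(\ref{a})--(\ref{c}), but not all of them withstand small perturbations.
Positivity of the elementary function (\ref{K}), or of (\ref{K0}) for rational
pulses, implies linear and orbital instability. No smallness of the
concentration, the birefringence or the dipole-dipole constant is needed.

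Expressed negative birefringence destabilizes the rational pulses and the SIST
mode. Under positive birefringence, the SIST branch above the resonance is
unstable when (\ref{sist}) holds. In optically dense isotropic media, all
rational pulses are unstable, and the duration of a stable fully inverting pulse
is bounded by the inverse dipole-dipole shift times a universal constant.

The criterion is sufficient, and we do not claim that pulses with $K<0$ are
stable. Oscillatory instabilities, known for gap solitons$^{12,14}$, are not
excluded there. As in$^3$, relaxation and inhomogeneous broadening have been
neglected.

\end{document}
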